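\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Gr}{\mathfrak{G}}
\newcommand{\code}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Torsion and Growth of Bounded Automaton Groups\\are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that no algorithm can tell whether a given bounded automaton generates a torsion group. This answers a question of Bondarenko and W\"achter. We also prove that no algorithm can distinguish exponential from intermediate growth, even among bounded automata known to generate infinite $2$-groups. Both results hold over every fixed alphabet with at least three letters. They rest on one construction, which turns a local rule for rescaling bi-infinite sequences into a bounded automaton.

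\noindent\footnotesize\emph{Keywords: automaton group; bounded automaton; torsion problem; growth; undecidability.}\\
\emph{Mathematics Subject Classification 2020: 20F10, 20E08, 20F50, 20F69}
\end{abstract}

\section{Introduction}

The group $G_A$ generated by an invertible Mealy automaton $A$ can be an infinite torsion group, and it can have intermediate growth \cite{Gri80,Gri84,GS}. These solutions to the problems of Burnside and Milnor are a main reason for studying automaton groups. The automata behind them are \emph{bounded} in the sense of Sidki \cite{Sidki}: the number of words of length $n$ at which a state has a non-trivial section is bounded independently of $n$. Much work has gone into finding out which automata of this kind share the two properties. Torsion has been characterized in several families \cite{Vov,Sunic}, and sufficient conditions for torsion or subexponential growth are known in larger ones \cite{BS,Fra,Pet}.

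For general automaton groups, the order problem \cite{Gil,BM} and the conjugacy problem \cite{SV} are undecidable. Bounded automata, in contrast, have a long record of positive results. The order and conjugacy problems are solvable in the group of all bounded automata \cite{BBSZ}. Bondarenko and W\"achter \cite{BW} gave algorithms for finiteness and level-transitivity of $G_A$, and asked two questions. The first, on finiteness of finitely generated subgroups, was answered positively by D'Angeli, Rodaro and W\"achter \cite{DRW}. More recently, Bartholdi \cite{Bar} showed that all first-order statements about the orbit relation of a bounded action are decidable.

The second question of \cite{BW} concerns the \emph{torsion problem}: given a bounded automaton $A$, decide whether all elements of $G_A$ have finite order. We answer it in the negative.

\begin{theorem}\label{thm:torsion}
Let $X$ be an alphabet with at least three letters. From a two-counter machine one can construct a bounded automaton $A$ over $X$ such that $G_A$ contains the lamplighter group $C_2\wr\ZZ$ if the machine halts, and is an infinite $2$-group otherwise. Hence the torsion problem for bounded automata over $X$ is undecidable.
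\end{theorem}

So the known criteria cannot be extended to an effective criterion for all bounded automata. Since the order of an individual element is computable, and $C_2\wr\ZZ$ contains a free semigroup of rank two, we obtain:

\begin{corollary}
For $|X|\geq3$, the torsion problem for bounded automata over $X$ is $\Pi^0_1$-complete. The length of a shortest element of infinite order, when there is one, has no computable bound in terms of $A$. It is undecidable whether $G_A$ contains a free semigroup of rank two.
\end{corollary}

The type of growth cannot be determined either, even if the group is known to be a torsion group.

\begin{theorem}\label{thm:growth}
Let $X$ be an alphabet with at least three letters. There is a computable sequence of bounded automata over $X$, all generating infinite $2$-groups, for which it is undecidable whether the group has exponential growth. The groups in this sequence that do not grow exponentially have intermediate growth, at most $\exp(Cn^\alpha)$ with $C$ and $\alpha<1$ depending on the group.
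\end{theorem}

Over two letters, our proofs give both theorems for finitely generated subgroups of the group of bounded automata, that is, for generating sets which need not be closed under sections.

The decidability results above show that a computation cannot be hidden in a single given element or in the orbit relation. We hide it in the choice of a long word in the generators. The sections of such a word contain, in total, as many non-rooted generators as the word itself, unless two of them meet and merge. We design the automaton so that a word escapes this only if it spells a sequence which obeys a prescribed local rule at every scale. The existence of such a sequence is equivalent to exponential growth, and the existence of a periodic one is equivalent to the existence of an element of infinite order (Proposition~\ref{prop:main}). Sections~\ref{sec:torsion} and~\ref{sec:growth} show that both existence problems are undecidable.

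Several ingredients are borrowed. The passage from cancellation to torsion and subexponential growth is Grigorchuk's argument \cite{Gri80,Gri84}; words without cancellation were studied by Francoeur \cite{Fra}. The lower bound on growth uses the inverted orbits of Bartholdi and Erschler \cite{BE}. Our action on the first level is a finite relative of Nekrashevych's fragmentations of dihedral actions \cite{Nek}. Storing numbers as densities of symbols is an idea of Kari \cite{Kari}, and using a conserved total to rule out losses comes from the theory of lossy counter machines \cite{Mayr}.

\section{Preliminaries: automata, groups, rules}

We fix notation, referring to \cite{NekBook} for background, and introduce the rules that our automata will simulate. We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise.

\paragraph{Automata and sections.} All automata are finite and invertible. Their states are identified with transformations of $X^*$ and $X^\omega$. Groups act on the right, so that words in the generators are read from left to right. The section $g|_v$ is defined by $(vw)g=(vg)(w\,g|_v)$, and
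\[
(gh)|_v=g|_v\,h|_{vg}.
\]
A permutation of $X$ is regarded as a \emph{rooted} transformation, which changes only the first letter of a word.

\paragraph{Growth.} A bound of the form $\exp(Cn^\alpha)$, $\alpha<1$, on the growth function passes to finitely generated subgroups, finite direct products and finite extensions. The Grigorchuk group $\Gr$ is generated by a bounded automaton over $\{0,1\}$. It is an infinite $2$-group whose growth is superpolynomial and satisfies such a bound \cite{Gri80,Gri84}.

\paragraph{Change of alphabet.} Call an automaton \emph{binary} if its alphabet is $Y=\{0,1\}^\ell$ and each state permutes $Y$ by an automorphism of the binary tree of depth $\ell$. Its group then acts faithfully on the tree $\{0,1\}^*$, so all finite orders of elements are powers of two. If the automaton is bounded, its states act on $\{0,1\}^*$ by bounded automata.

\begin{lemma}\label{lem:alphabet}
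Given a binary bounded automaton generating a group $G$, and an alphabet $X\supseteq\{0,1,2\}$, one can construct a bounded automaton $A$ over $X$ with embeddings
\[
G\times\Gr\ \leq\ G_A\ \leq\ (G\times\Gr)\wr P,
\]
where $P$ is a finite permutation $2$-group.
\end{lemma}
\begin{proof}
Regard the Grigorchuk automaton as an automaton over a second copy of $Y$. On words over $Y\sqcup Y=\{0,1\}^{\ell+1}$, let each state of either automaton act on the longest prefix written in its own copy. This is a binary bounded automaton generating $H=G\times\Gr$. Rename $\ell+1$ as $\ell$.

For $s\in H$, define $\hat s$ on $X^*$ as follows. Take the longest prefix of the form $p_12p_22\cdots p_k2p$, where $k\geq0$, $p_i\in\{0,1\}^\ell$ and $p\in\{0,1\}^{\leq\ell}$. Apply $s$ to its binary letters and leave everything else unchanged. The map $s\mapsto\hat s$ is an isomorphism onto a group $\hat H$. Let $A$ consist of all sections of the $\hat s$, where $s$ is a state. It is finite. It is bounded because a non-trivial section of $\hat s$ can occur only at a word of the above form, and only if $s$ has a non-trivial section at $p_1\cdots p_kp$.

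Consider the words in $\{0,1\}^{\ell+1}$ together with the words $px$, where $p\in\{0,1\}^{\leq\ell}$ and $x\notin\{0,1\}$. Every infinite word has exactly one prefix among them. The group $G_A$ permutes them through a finite $2$-group $P$, and its sections at them lie in $\hat H$. Thus $\hat H\leq G_A\leq\hat H\wr P$.
\end{proof}

\paragraph{Rules.} A \emph{rule} consists of a finite vector space $W$ over $\FF$, a power of two $q\geq16|W|$, and arbitrary (not necessarily linear) maps
\[
\lambda_j,\rho_j\colon W\to W\qquad\text{for } j\in I=\{q/4,\dots,q/2-1\}.
\]
For a sequence $w\in W^\ZZ$ put
\[
L_i=\sum_{j\in I}\lambda_j(w_{i-j}),\qquad R_i=\sum_{j\in I}\rho_j(w_{i+j}).
\]
We call $w$ \emph{admissible} if $L_i=R_i$ for all $i$. In this case the common value is denoted by $w'_i$, and the sequences $(w'_{r+qi})_{i\in\ZZ}$, $r\in\ZZ$, are the \emph{children} of $w$. A sequence is \emph{immortal} if it is admissible, and so are its children, their children, and so on.

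Children of a sequence of period $n$ have period $n/\gcd(n,q)$. Therefore, if there is a periodic immortal sequence, there is one of odd period.

\paragraph{Tests.} A \emph{test of size $d$} is a condition
\[
\sum_{0\leq j<q/4}f_j(w_{i+j})=0\quad\text{for all } i,
\]
with arbitrary maps $f_j\colon W\to\FF^d$. Any condition on single entries is a test of size one. An equality $f(w_i)=g(w_{i+k})$ with $0\leq k<q/4$ is also a test. Several tests combine into one, and their sizes add.

A test can be built into a rule, provided that $q\geq2^{d+4}|W|$. Replace $W$ by $W\oplus\FF^d$, and replace $\lambda_j,\rho_j$ by
\[
(y,z)\mapsto(\lambda_j(y),0),\qquad (y,z)\mapsto(\rho_j(y),f_{j-q/4}(y)).
\]
A sequence is admissible for the new rule exactly when its first component is admissible for the old rule and passes the test. The second component is never read and vanishes in all children. We may thus describe a rule together with tests, which count as part of admissibility.

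\section{The group of a rule}

Fix a rule and let $N=\dim W$. We construct a group $G$ generated by a finite rooted group $U$ and a group $B$ of order four.

\paragraph{The rooted generators.} Let $V=W\oplus\{0,o\}$, and write $y(1),\dots,y(N+1)$ for the coordinates of $y\in V$ in a fixed basis. For $j\in\ZZ/q\ZZ$, put $\chi_j(y)=y(k)$ if $j$ is an odd multiple of $2^k$ with $1\leq k\leq N+1$, and $\chi_j(y)=0$ otherwise. Let $J=\{q/4,\dots,3q/4\}\subset\ZZ/q\ZZ$. Note that $2^{N+1}<q/4$. Define permutations of $Z=\ZZ/q\ZZ\times V$ by
\begin{gather*}
(j,r)y=\bigl((-1)^{\chi_j(y)}j,\ r+[j\in J]\,y\bigr)\qquad(y\in V),\\
(j,r)\beta=(-j,r),\qquad (j,r)\sigma=(1-j,r).
\end{gather*}
Since $\chi_j=\chi_{-j}$ and $J=-J$, the first formula is an action of $V$, and it commutes with $\beta$.

\begin{lemma}
The groups $V$ and $\sigma V\sigma$ commute.
\end{lemma}
\begin{proof}
Both preserve the parity of $j$. For even $j$, the element $\sigma y'\sigma$ fixes $j$ and adds $[1-j\in J]\,y'$ to $r$. This amount does not change when $j$ is replaced by $-j$, unless $j=\pm q/4$; and $V$ does not change these two values of $j$. So the groups commute on the points with even $j$. Conjugation by $\sigma$ gives the claim for odd $j$.
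\end{proof}

Hence $V\wr\langle\sigma\rangle$ acts on $Z$. Elements of its base group are called \emph{even}; they fix $x_0=(0,0)$. The other elements are called \emph{odd}; they exchange $(0,0)$ and $(1,0)$, and each has a unique form $y\sigma y'$ with $y,y'\in V$. Let $U$ be the kernel of the homomorphism $V\wr\langle\sigma\rangle\to\FF$ which kills $W$ and sends $o$ and $\sigma$ to $1$. It contains $W$ and $a=o\sigma$, and
\begin{equation}\label{eq:odd}
y\sigma y'\in U\iff y+y'\notin W.
\end{equation}

\paragraph{The automaton.} The alphabet is $Y=Z\sqcup\bar Z$, where $\bar Z$ is a copy of $Z$. The group $U$ acts by rooted transformations fixing $\bar Z$. There are two more states, $b$ and $c$.

The state $b$ acts as $\beta o$ on $Z$ and fixes $\bar Z$. We put $b|_{x_0}=b$. Each letter $x\in J\times W$ equals $(j,0)w$ for unique $j\in J$ and $w\in W$, and we put
\[
b|_x=\begin{cases}
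\rho_j(w)&\text{if } q/4\leq j<q/2,\\
a&\text{if } j=q/2,\\
\lambda_{q-j}(w)&\text{if } q/2<j\leq 3q/4,
\end{cases}
\qquad\qquad b|_{xb}=(b|_x)^{-1}.
\]
This is consistent because $xb\in J\times(W+o)$. The remaining sections of $b$ at letters are trivial.

The state $c$ fixes $Z$ and acts on $\bar Z$ by the involution $(j,r)\mapsto(j,r+o)$. Its only non-trivial section at a letter is $c|_{x_0}=c$.

Each of $b^2$, $c^2$ and $(bc)^2$ fixes $Y$, is its own section at $x_0$, and has trivial sections at the other letters. So these elements are trivial, and $B=\{1,b,c,bc\}$ is a group. Let $G=\langle U,B\rangle$. The automaton with states $U\cup\{b,c\}$ is bounded, since its only cycles outside the trivial state are one loop at $b$ and one at $c$, and no path joins them.

It is also binary. Encode a letter by one bit distinguishing $Z$ from $\bar Z$, then the binary digits of $j$ starting with the lowest, then the coordinates of $r$. All our permutations preserve congruence of the first coordinates modulo each power of two dividing $q$, and translate $r$ by a vector depending only on $j$.

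\paragraph{Sequences as words.} For $w\in W$ let $t_w=wbwa$. It acts on $Z$ as $\beta\sigma\colon(j,r)\mapsto(j+1,r)$, and its section at $(j,0)$ is $b|_{(j,0)w}$. Multiplying these sections for $j=0,\dots,q-1$, we get, for every sequence $(w_i)\in W^\ZZ$,
\begin{equation}\label{eq:section}
(t_{w_i}t_{w_{i+1}}\cdots t_{w_{i+q-1}})|_{x_0}=b\,R_i\,a\,L_{i+q}.
\end{equation}

A \emph{line} is a bi-infinite word $\cdots b_0u_0b_1u_1\cdots$ with $b_i\in B\setminus\{1\}$ and $u_i\in U$. A \emph{return} is a subword $b_iu_i\cdots u_{l-1}b_l$ with $i<l$ that fixes the point $\xi=x_0^\omega$. Note that $B$ and all even elements fix $\xi$. We regard $\prod_{i\in\ZZ}t_{w_i}$ as a line by multiplying adjacent rooted factors.

\begin{lemma}\label{lem:shape}
In a line without returns, every $u_i$ is odd and no $b_i$ equals $c$. If the line is written as $\prod_i y_ib_iy'_i\sigma$ with $y_i,y'_i\in V$, then $y_i+y'_i=o$ for all $i$.
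\end{lemma}
\begin{proof}
If $u_i$ is even, then $b_iu_ib_{i+1}$ is a return. If all $u_i$ are odd and $b_l=c$, then $b_{l-1}u_{l-1}cu_lb_{l+1}$ is a return, because $c$ fixes $(1,0)$ with trivial section.

The $i$-th block $y_ib_iy'_i\sigma$ now acts on $Z$ as $\beta\delta_i\sigma$, where $\delta_i=y_i+y'_i+o$. Suppose that some $\delta_i$ is non-zero. Take the least $k$ such that $\delta_i(k)=1$ for some $i$; we may assume that $i=0$. By minimality, every block sends $(j,0)$ to $(j+1,0)$ when $|j|<2^k$. The block with index $0$ sends $(2^k,0)$ to $(1-2^k,0)$. So the blocks with indices $-2^k,\dots,2^k-1$ move $x_0$ through the letters $(j,0)$ with
\[
j=0,\ 1,\ \dots,\ 2^k,\ 1-2^k,\ \dots,\ -1,\ 0.
\]
None of these values lies in $J$. Hence all these blocks except the first have trivial sections along the way, and the subword from $b_{-2^k}$ to $b_{2^k}$ is a return.
\end{proof}

\begin{lemma}\label{lem:lines}
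A sequence $(w_i)$ is immortal if and only if $\prod_i t_{w_i}$ has no return. If there is a line without returns, then there is an immortal sequence, which can be chosen periodic if the line is periodic.
\end{lemma}
\begin{proof}
The line $\prod_i t_{w_i}$ has a return exactly when some product $t_{w_i}\cdots t_{w_{i+k-1}}$ with $k\geq1$ fixes $\xi$. Suppose this happens for an immortal sequence, and take $k$ minimal over all immortal sequences. Then $q$ divides $k$. By \eqref{eq:section}, the section of the product at $x_0$ is
\[
w'_i\cdot t_{w'_i}t_{w'_{i+q}}\cdots t_{w'_{i+k-q}}\cdot w'_{i+k}.
\]
It fixes $\xi$, and so does its middle part. This contradicts the minimality of $k$.

Conversely, suppose that $\prod_i t_{w_i}$ has no return. For each $r$, the line $\prod_{i\in r+q\ZZ}L_ibR_ia$ has no return either, since by \eqref{eq:section} a return in it would be the section at $x_0$ of a return in the original line. As $a=o\sigma$, Lemma~\ref{lem:shape} gives $L_i=R_i$. So the sequence is admissible, and the lines of its children have no returns. By induction it is immortal.

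Finally, take any line without returns. The set $Z^\omega$ is $G$-invariant and $c$ acts trivially on it, so we may replace each $bc$ by $b$. By Lemma~\ref{lem:shape} and \eqref{eq:odd}, we have $y'_i=y_i+o$ and $y_i+y_{i+1}\in W$. Thus either all $y_i$ or all $y'_i$ lie in $W$. In the first case the line is $\prod_i t_{y_i}$. In the second case its inverse, which also has no returns, is $\prod_i t_{y'_{-i}}$.
\end{proof}

\paragraph{Cancellation.} We compute sections of words letter by letter, omitting trivial factors. Elements of $B\setminus\{1\}$ are called \emph{$B$-letters}. Each $B$-letter of a word $g$ produces exactly one $B$-letter in the words $g|_v$, $v\in Y^m$, taken together.

Let $b_iu_i\cdots b_l$ be a return which contains no shorter one. When it is applied to $\xi$, its inner $B$-letters act at points other than $\xi$. Their sections at long prefixes of these points are trivial. So for all large $m$, the section of the return at $x_0^m$ is the word $b_ib_l$, and these two letters can be merged.

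\begin{lemma}\label{lem:torsion}
If there is no periodic immortal sequence, then $G$ is a torsion group.
\end{lemma}
\begin{proof}
Otherwise, among all words representing elements of infinite order, choose one with the least number $n$ of $B$-letters. Then $n\geq1$, and after conjugation the word is $g=b_1u_1\cdots b_nu_n$. By Lemma~\ref{lem:lines}, the line $\cdots ggg\cdots$ has a return. So, for some $m$, a section of a power of $g$ at level $m$ has two adjacent $B$-letters.

For each cycle of $g$ on $Y^m$, form the word $g^k|_v$, where $k$ is the length of the cycle and $v$ is a point on it. These words have $n$ $B$-letters in total, and one of them represents an element of infinite order. By minimality it contains all $n$ of them. Therefore it is this word whose powers have two adjacent $B$-letters. Either it is a single $B$-letter, and has finite order, or a conjugate of it can be written with fewer $B$-letters. Both cases are impossible.
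\end{proof}

\begin{lemma}\label{lem:subexp}
If there is no immortal sequence, then the growth of $G$ is at most $\exp(Cn^\alpha)$ for some $C$ and $\alpha<1$.
\end{lemma}
\begin{proof}
Let $\|g\|$ be the least number of $B$-letters in a word for $g$. It suffices to bound $\gamma(n)=|\{g:\|g\|\leq n\}|$. By Lemma~\ref{lem:lines} and compactness, there is $\ell$ such that every word $b_1u_1\cdots u_{\ell-1}b_\ell$ contains a return. There are finitely many such words, so one level $m$ produces a merger for all of them. Cutting a word for $g$ into pieces with $\ell$ $B$-letters, we get
\[
\sum_{v\in Y^m}\bigl\|g|_v\bigr\|\leq\eta\|g\|+1,\qquad\text{where }\eta=1-1/\ell .
\]
With $d=|Y|^m$, this gives $\gamma(n)\leq d!\,(n+2)^d\max\prod_v\gamma(n_v)$, the maximum being taken over $\sum_v n_v\leq\eta n+1$.

Choose $0<\alpha<1$ with $d^{1-\alpha}\eta^\alpha<1$. If $n$ is large and $\log\gamma(k)\leq C(k+1)^\alpha$ for all $k<n$, then by concavity
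\[
\log\gamma(n)\leq\log d!+d\log(n+2)+Cd^{1-\alpha}(\eta n+d+1)^\alpha .
\]
The right side is at most $C(n+1)^\alpha$ for $n\geq n_0$, where $n_0$ does not depend on $C\geq1$. Taking $C$ large enough for $n<n_0$ completes the induction.
\end{proof}

\paragraph{Lamps.} The generator $c$ provides the converse statements.

\begin{lemma}\label{lem:lamps}
If there is an immortal sequence, then $G$ has exponential growth. If there is a periodic one, then $G$ contains $C_2\wr\ZZ$.
\end{lemma}
\begin{proof}
For $\theta\in Z^\omega$, let $c_\theta$ apply the involution of $\bar Z$ to the first letter from $\bar Z$ in a word, provided that the part before this letter is a prefix of $\theta$. The $c_\theta$ are independent commuting involutions, and $c=c_\xi$. An element $g\in\langle U,b\rangle$ changes only the part before that letter, so $gcg^{-1}=c_{\xi g^{-1}}$.

Let $(w_i)$ be immortal and put $g_k=t_{w_1}\cdots t_{w_k}$. By Lemma~\ref{lem:lines}, the points $\xi g_k^{-1}$ are pairwise different. Hence so are the $2^n$ elements
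\[
t_{w_1}c^{\varepsilon_1}\cdots t_{w_n}c^{\varepsilon_n}=\Bigl(\prod_{k=1}^n(g_kcg_k^{-1})^{\varepsilon_k}\Bigr)g_n,\qquad\varepsilon_k\in\{0,1\}.
\]
If the sequence has period $n$, then $\xi$ has an infinite orbit under $g_n$, and $\langle c,g_n\rangle\cong C_2\wr\ZZ$.
\end{proof}

Combining the last three lemmas with Lemma~\ref{lem:alphabet}, we arrive at the following statement.

\begin{proposition}\label{prop:main}
From a rule and an alphabet $X$ with $|X|\geq3$, one can construct a bounded automaton $A$ over $X$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item If the rule has no immortal sequence, then $G_A$ is an infinite $2$-group of intermediate growth, at most $\exp(Cn^\alpha)$ with $\alpha<1$.
\item If it has immortal sequences but no periodic ones, then $G_A$ is a $2$-group of exponential growth.
\item If it has a periodic immortal sequence, then $G_A$ contains $C_2\wr\ZZ$.
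\end{enumerate}
The same holds for $G\times\Gr$, which is a finitely generated subgroup of the group of bounded automata over $\{0,1\}$.
\end{proposition}

\section{The torsion problem}\label{sec:torsion}

A two-counter machine has finitely many states. In each state, except the halting one, it either increments a counter, or branches on whether a counter is zero and decrements it if it is not. Whether a given machine halts when started with zero counters is a $\Sigma^0_1$-complete problem \cite{Minsky}. We construct a rule which has a periodic immortal sequence exactly when the machine halts.

\paragraph{Counter systems.} A \emph{counter system} is a finite directed graph, whose edges are called instructions. Each instruction $\iota$ carries numbers $\Delta_1(\iota),\dots,\Delta_4(\iota)\in\{-1,0,1\}$ with sum zero, and a subset of $\{1,\dots,4\}$, the counters that it \emph{checks}. A \emph{run} is an infinite path $\iota_0\iota_1\cdots$ together with real numbers $\kappa_r(t)\geq0$ such that
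\[
\kappa_r(t+1)=\kappa_r(t)+\Delta_r(\iota_t),\qquad\text{and }\kappa_r(t)=0\text{ if $\iota_t$ checks $r$.}
\]

\begin{lemma}\label{lem:counter}
From a two-counter machine one can construct a counter system such that the following holds. If the machine does not halt, there is no run. If it halts, there is a periodic run in which each counter takes the value $0$.
\end{lemma}
\begin{proof}
Start with the graph of the machine. An increment gives an edge with $\Delta_r=1$. A branching gives two edges, one checking $r$ and one with $\Delta_r=-1$. After each of these edges insert a new edge with $\Delta_3=1$. At the halting state, attach three loops decrementing the counters $1$, $2$, $3$, and a restart edge to the initial state which checks these three counters. Finally put $\Delta_4=-\Delta_1-\Delta_2-\Delta_3$.

In a run the sum of the counters is constant, so they are bounded. Hence a run can neither avoid the halting state from some time on, nor repeat its three loops forever. It therefore takes the restart edge and later reaches the halting state. In between it follows the computation of the machine, so the machine halts. Conversely, a halting computation followed by emptying the counters $1$, $2$, $3$ and restarting gives a periodic run, if counter $4$ starts at the maximum of $\kappa_1+\kappa_2+\kappa_3$.
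\end{proof}

We add a counter $0$ with $\Delta_0=0$, and identify the instructions with distinct vectors of a vector space over $\FF$.

\paragraph{The entries.} Let $q\geq128$ be a power of two. The numbers $0,\dots,q-1$ are called digits. Let $S$ be the set of digits congruent to $-2$ or $-1$ modulo $q/32$. It consists of $32$ pairs $\{d,d+1\}$ with $d$ even, and it contains $q-1$. Give each digit a code $\code d\in\FF^7\setminus\{0\}$, so that the digits in $S$ have different codes and all other digits share one further code.

An element of $W$ consists of the following fields:
\begin{itemize}[itemsep=0pt]
\item vectors $\iota^-,\iota,\iota^+,\hat\iota$ from the space containing the instructions;
\item vectors $h,\hat h\in\FF^7$;
\item bits $l,f,\hat f$, and bits $\gamma_r,E_r$ for $r=0,\dots,4$.
\end{itemize}
We write $h(y)$, $E_r(y)$, and so on, for the fields of $y\in W$. The dimension of $W$ does not depend on $q$.

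\paragraph{Model sequences.} We first describe the sequences that are meant to be immortal. Suppose we are given a periodic run as in Lemma~\ref{lem:counter}, of period $T\geq2$, extended to all $t\in\ZZ$. For each counter, start at a time when it is zero and match its increments with its decrements like brackets. This gives disjoint pairs $(s,s')$ of times, which repeat with period $T$ and satisfy $s<s'<s+T$. A pair is \emph{open} at time $t$ if $s<t\leq s'$. The number of open pairs is the value of the counter.

Let $n=4q^T-1$. We define an $n$-periodic sequence $w^{(t)}$ by giving its entries for $0\leq i<n$. All entries have $\iota^-=\iota_{t-1}$ and $\iota=\iota_t$. The other fields vanish unless $i$ is \emph{marked}, which means that
\[
i=1+4(v_0+v_1q+\dots+v_{T-1}q^{T-1})
\]
with digits $v_k$. In that case let $u_k=v_k\bmod2$, and define bits $x_s$ for $s\in\ZZ/T\ZZ$ by $x_{t+k}=u_k$. Put
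\begin{align*}
\iota^+&=\iota_{t+1}, & \hat\iota&=\textstyle\sum_{k<T}u_k\,\iota_{t+k+2},\\
h&=\code{v_0}, & \hat h&=\textstyle\sum_{k<T-1}u_k\code{v_{k+1}},\\
f&=[\text{all }v_k=q-1], & \hat f&=\textstyle\sum_{k<T}u_k\,[v_j=q-1\text{ for all }j>k],\\
l&=u_{T-1}, & \gamma_r&=\textstyle\sum x_sx_{s'},
\end{align*}
where the last sum runs over the pairs of counter $r$ in one period. Finally put
\[
E_r=[\text{all }v_k\in S]\cdot[x_s=x_{s'}\text{ for all pairs of counter $r$ open at time }t].
\]

Thus each unit in counter $r$ halves the number of entries with $E_r=1$. Passing to a child will delete the digit $v_0$ and append a new last digit. The fields with hats, and the $\gamma_r$, serve as memory: adding their values for $u_0=0$ and $u_0=1$ reveals the information needed for this step.

\paragraph{The rule.} The following definitions do not depend on a run. Let $z$ be a digit and $\zeta=z\bmod2$. For $y^0,y^1\in W$, whose fields we distinguish by superscripts, let $\Phi_z(y^0,y^1)\in W$ have the fields $\iota^-=\iota=0$ and
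\begin{align*}
\iota^+&=\hat\iota^{\,0}+\hat\iota^{\,1}, & \hat\iota&=\hat\iota^{\,\zeta},\\
h&=\hat h^0+\hat h^1, & \hat h&=\hat h^0+l^0\code z,\\
f&=[z=q-1](\hat f^0+\hat f^1), & \hat f&=[z=q-1]\hat f^0+\zeta,\\
l&=\zeta, & \gamma_r&=\gamma_r^\zeta,
\end{align*}
\begin{equation}\label{eq:E}
E_r=[z\in S]\cdot\begin{cases}
E_r^\zeta&\text{if }\Delta_r=0,\\
E_r^0+E_r^1&\text{if }\Delta_r=-1,\\
E_r^0(1+\zeta+\gamma_r^0)+E_r^1\gamma_r^1&\text{if }\Delta_r=1.
\end{cases}
\end{equation}
Here $y^0$ and $y^1$ are assumed to hold the same instruction in the field $\iota$, and $\Delta_r$ refers to it. No term involves both arguments. So we can write
\[
\Phi_z(y^0,y^1)=\varphi_{z,0}(y^0)+\varphi_{z,1}(y^1),
\]
where $\varphi_{z,\varepsilon}$ collects the terms with superscript $\varepsilon$ and the constants go to $\varphi_{z,0}$. Each $\varphi_{z,\varepsilon}$ reads $\Delta_r$ from its own argument, and is zero if that holds no instruction.

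For each $z$, choose even digits $d^+(z),d^-(z)\in S$, depending only on $\lfloor z/2\rfloor$, such that
\[
j^\pm(z,\varepsilon)=\pm\bigl(1+4(d^\pm(z)+\varepsilon)-q-z\bigr)\in I\qquad\text{for }\varepsilon=0,1.
\]
This is possible. The conditions confine $1+4d^\pm(z)$ to an interval of $q/4-5$ integers inside $[0,4q)$, while the numbers $1+4d$ for even $d\in S$ fill a residue class modulo $q/8$ in $[0,4q)$.

On all fields except $\iota^-$ and $\iota$, let $\rho_j(y)$ be the sum of $\varphi_{z,\varepsilon}(y)$ over all $z,\varepsilon$ with
\[
j=j^+(z,\varepsilon)\quad\text{and}\quad h(y)=\code{d^+(z)+\varepsilon}.
\]
Define $\lambda_j$ in the same way from $j^-$ and $d^-$. On the two remaining fields, define the maps so that $R_i$ and $L_i$ have
\begin{equation}\label{eq:dense}
\iota^-=\iota(w_p),\qquad \iota=f(w_p)\,\iota^+(w_p)+\sum_{j=0}^3\iota^+(w_{p+j}),
\end{equation}
with $p=i+q/4$ for $R_i$ and $p=i-q/4-3$ for $L_i$.

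For $d\in S$ let $P_{r,d}(y)=[h(y)=\code d]\,E_r(y)$. We impose the following tests, for all $i$ and $r$.
\begin{enumerate}[label=(T\arabic*),itemsep=0pt,leftmargin=3em]
\item $\iota(w_i)=\iota(w_{i+1})$, and $\iota^-(w_i),\iota(w_i)$ are consecutive edges of the counter system.
\item $f(w_i)+\sum_{j=0}^3[h(w_{i+j})\neq0]=1$ in $\FF$.
\item Every entry satisfies $f\leq E_r\leq E_0\leq[h=\code d\text{ for some }d\in S]$, and also $E_r=E_0$ if its instruction $\iota$ checks $r$.
\item $P_{r,d}(w_i)=P_{r,d+q/32}(w_{i+q/8})$ whenever $d$ and $d+q/32$ lie in $S$.
\item If $\Delta_r(\iota)=1$, then $P_{r,d}(w_i)=P_{r,d+1}(w_{i+4})$ for even $d\in S$.
\end{enumerate}
To write (T5) as a test, multiply each side by $[\Delta_r(\iota)=1]$, read from its own entry. The total size of the tests does not depend on $q$. We fix $q$ so large that they can be built into the rule.

\begin{proposition}\label{prop:complete}
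If the machine halts, then the model sequences are immortal.
\end{proposition}
\begin{proof}
Consecutive marked positions of $w^{(t)}$ are at distance $4$, except that a position with $f=1$ is at distance $3$ from the next one. This gives (T2), and shows that \eqref{eq:dense} yields $\iota^-=\iota_t$ and $\iota=\iota_{t+1}$ everywhere. The tests (T1) and (T3) are immediate. For $v_0\in S$, the bit $E_r$ depends on $v_0$ only through its parity $x_t$, which gives (T4). If $\Delta_r(\iota_t)=1$, no open pair involves $x_t$, which gives (T5).

Write a position $0\leq i<n$ as $i=z+qk+4qv$, with $0\leq z<q$, $0\leq k<4$ and $v=v_1+v_2q+\dots+v_{T-1}q^{T-2}$. Through $\varphi_{z,\varepsilon}$, the marked position $1+4(d^\pm(z)+\varepsilon+qv)$ contributes to the position $q+z+4qv$. So, apart from $\iota^-$ and $\iota$, the fields of $L_i$ and $R_i$ vanish unless $k=1$. For $k=1$ they are those of $\Phi_z(y^0,y^1)$, where $y^\varepsilon$ is the entry with digits $(d^\pm(z)+\varepsilon,v_1,\dots,v_{T-1})$.

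We claim that they agree with the fields of the entry of $w^{(t+1)}$ with digits $(v_1,\dots,v_{T-1},z)$. For the fields other than $\gamma_r$ and $E_r$, this follows by substitution, using $\iota_{t+T+2}=\iota_{t+2}$ for $\hat\iota$. Next, the entries $y^0$, $y^1$ and the new entry have $x_t=0$, $1$ and $\zeta$ respectively, and share all other bits $x_s$. This settles $\gamma_r$, and also $E_r$ when $\Delta_r=0$. If $\Delta_r=-1$, a pair $(s,t)$ closes, and the sum $E_r^0+E_r^1$ removes the condition $x_s=x_t$. If $\Delta_r=1$, a pair $(t,s')$ opens. Then $E_r^0=E_r^1$ and $\gamma_r^0+\gamma_r^1=x_{s'}$, so the last line of \eqref{eq:E} equals $E_r^0\,[\zeta=x_{s'}]$. This proves the claim.

In particular, $w^{(t)}$ is admissible. Since $4q^T\equiv1\pmod n$, we have
\[
i\equiv q\bigl(k+4(v+zq^{T-1})\bigr)\pmod n .
\]
Hence $(w^{(t)})'_{qj}=w^{(t+1)}_j$ for all $j$. As $q$ is invertible modulo $n$, every child of $w^{(t)}$ is a translate of $w^{(t+1)}$.
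\end{proof}

\paragraph{From periodic sequences to runs.} An immortal sequence need not look like a model sequence. Counting its entries is nevertheless enough to recover a run.

\begin{proposition}\label{prop:sound}
If there is a periodic immortal sequence, then the machine halts.
\end{proposition}
\begin{proof}
Take an immortal sequence $w^{(0)}$ of odd period $n$, and define $w^{(t+1)}_i=(w^{(t)})'_{qi}$. Over one period, $w^{(t+1)}$ is a rearrangement of $(w^{(t)})'$. By (T1) and \eqref{eq:dense}, all entries of $w^{(t)}$ hold the same instruction $\iota_t$, and $\iota_0\iota_1\cdots$ is a path.

Let $N_r(t)$ be the number of entries with $E_r=1$ in a period of $w^{(t)}$. Summing (T2) over a period shows that the number of entries with $f=1$ is odd. By (T3), therefore, $1\leq N_r(t)\leq N_0(t)$. We claim that
\begin{equation}\label{eq:count}
N_r(t+1)\leq2^{-\Delta_r(\iota_t)}N_r(t).
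\end{equation}

By (T4), the number of entries of $w^{(t)}$ per period with $P_{r,d}=1$ depends only on the parity of $d\in S$. Call it $m_0$ or $m_1$ accordingly. By (T3) we have $N_r(t)=32(m_0+m_1)$. The field $E_r$ of $(R_i)$ is the sum over $\FF$ of sequences $g_z$, $z\in S$, where $g_z$ collects the contributions of $\varphi_{z,0}$ and $\varphi_{z,1}$. So $N_r(t+1)$ is at most the total number of ones per period in these $64$ sequences. We estimate it from \eqref{eq:E}.
\begin{itemize}[itemsep=0pt]
\item If $\Delta_r=0$, then $g_z$ has $m_\zeta$ ones. The total is $N_r(t)$.
\item If $\Delta_r=-1$, then $g_z$ has at most $m_0+m_1$ ones. The total is at most $2N_r(t)$.
\item If $\Delta_r=1$, let $z\in S$ be even and $d=d^+(z)=d^+(z+1)$. By (T5), the entries with $P_{r,d}=1$ or $P_{r,d+1}=1$ form $m_0=m_1$ pairs at distance $4$. Each pair contributes $1+\gamma_r^0+\gamma_r^1$ to one position of $g_z$ and $\gamma_r^0+\gamma_r^1$ to one position of $g_{z+1}$. Exactly one of these bits is $1$. The total is $32m_0=N_r(t)/2$.
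\end{itemize}
This proves \eqref{eq:count}.

Since $\sum_r\Delta_r=0$, the positive integer $\prod_{r=0}^4N_r(t)$ does not increase with $t$. It is therefore eventually constant, and from then on all the inequalities \eqref{eq:count} are equalities. The numbers $\kappa_r(t)=\log_2(N_0(t)/N_r(t))$ then form a run, the checks being satisfied by (T3). By Lemma~\ref{lem:counter}, the machine halts.
\end{proof}

Theorem~\ref{thm:torsion} follows from Propositions~\ref{prop:main}, \ref{prop:complete} and~\ref{prop:sound}.

\section{The growth problem}\label{sec:growth}

We now construct rules which never have periodic immortal sequences, and for which the existence of an immortal sequence is undecidable.

\paragraph{Tilings of the hyperbolic plane.} A \emph{tile set} is a finite set $\mathcal T$ with three binary relations $H,D_0,D_1$. A \emph{tiling} is a family of rows $\tau_k\colon\ZZ\to\mathcal T$, $k\geq0$, such that
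\[
(\tau_k(x),\tau_k(x+1))\in H,\qquad(\tau_{k+1}(x),\tau_k(2x+\varepsilon))\in D_\varepsilon\quad(\varepsilon=0,1).
\]
Rows $\tau_0,\dots,\tau_m$ satisfying these conditions form a \emph{strip} of height $m$.

By a theorem of Kari \cite{Kari} (see also Margenstern \cite{Marg}), it is undecidable whether a tile set admits a tiling. Kari states this for pentagonal Wang tiles on the whole binary tiling of the hyperbolic plane. By compactness, both versions are equivalent to the possibility of tiling, for every $m$, one cell together with its descendants in the $m$ rows below it. In particular, a tiling exists if there are strips of arbitrarily large height.

\paragraph{Strips as sequences.} Let $M$ be a large power of two, $m=M-1$ and $q=2^m$. A \emph{record} is a tuple $(k,\tau,\varepsilon,\kappa)\in\{0,\dots,m\}\times\mathcal T\times\FF\times\FF$, and $k$ is its \emph{height}. A sequence of records $(d_i)_{i\in\ZZ}$ is \emph{correct} if, whenever
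\[
d_i=(k,\tau,\varepsilon,\kappa),\quad d_{i+1}=(k_1,\tau_1,\varepsilon_1,\kappa_1),\quad d_{i+M}=(k_2,\tau_2,\varepsilon_2,\kappa_2),
\]
the following conditions hold:
\begin{itemize}[itemsep=0pt]
\item $k_1\equiv k+1\pmod M$ and $\varepsilon_2=\varepsilon+\kappa$, and $\kappa=1$ if $k=0$;
\item $\tau_2=\tau$ if $\kappa=0$, and $(\tau,\tau_2)\in H$ if $\kappa=1$;
\item if $k<m$, then $\kappa_1=\kappa\varepsilon$ and $(\tau_1,\tau)\in D_\varepsilon$.
\end{itemize}

After a translation, $d_{Mx+k}$ has height $k$. The bits $\varepsilon$ at positions $Mx,\dots,Mx+m$ then form a binary number which increases by one with $x$, and the bits $\kappa$ are the carries. After a further translation this number is $x\bmod2^M$. The tile at position $Mx+k$ then depends only on $k$ and $\lfloor x/2^k\rfloor$; call it $\tau_k(\lfloor x/2^k\rfloor)$. The conditions say precisely that these rows form a strip of height $m$. Conversely, every such strip is encoded in this way.

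\paragraph{The rule.} An element of $W$ has five fields, each written in binary: three records, a tile called the \emph{base}, and a \emph{token} from $\{-M,\dots,M\}$. We impose tests saying that the records of $w_i$ are $d_i,d_{i+1},d_{i+M}$ for a correct sequence $(d_i)$, and that the base of $w_i$ is the tile of $d_i$ whenever $d_i$ has height $0$. These are two equalities between fields and one condition on single entries.

For a fixed tile set, both $N=\dim W$ and the size of the tests are $O(\log M)$. Put $Q=q/8$. We choose $M$ so large that $N\leq M$, that $2M<Q$, and that the tests can be built into the rule.

Let $e_1,\dots,e_N$ be the coordinate vectors of $W$. For $1\leq s\leq N$, put
\begin{align*}
\rho_j(y)&=e_s\quad\text{if $y$ has token $s$ and }2Q+s<j\leq3Q+s,\\
\lambda_j(y)&=e_s\quad\text{if $y$ has token $-s$ and }2Q+s\leq j<3Q+s,
\end{align*}
and let all other values be zero. With these maps, tokens can produce any sequence $(z_i)\in W^\ZZ$ that is constant on the intervals $[Qp,Qp+Q)$. Indeed, whenever the $s$-th coordinate of $z_{Qp}$ is $1$, put the token $s$ at position $Qp+3Q+s$ and the token $-s$ at position $Qp-2Q-s$. Put $0$ everywhere else. These positions are all different, and we get $L_i=R_i=z_i$.

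We make one change. On the base field we redefine the maps $\rho_j$, so that the base of $R_i$ is the tile of the unique record of height $m$ among $d_{i+q/4},\dots,d_{i+q/4+M-1}$. This is a sum of functions of single entries, as required.

\begin{proposition}\label{prop:tiling}
This rule has an immortal sequence if and only if the tile set admits a tiling. It has no periodic immortal sequence.
\end{proposition}
\begin{proof}
Because of the heights, every period of an admissible sequence is divisible by $M$. So there is no immortal sequence of odd period, and hence no periodic one.

An immortal sequence encodes a strip, and so does each of its children. The records of height $0$ in a child come from positions $i_0+qMx$, $x\in\ZZ$. By the definition of the base of $R_i$, the bottom row of the child's strip is a translate of the top row of the parent's strip. Repeating this and translating the lower strips to fit, we obtain strips of arbitrarily large height.

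Conversely, let $(\tau_k)$ be a tiling. Let $w^{(t)}$ encode the strip $\tau_{tm},\dots,\tau_{tm+m}$, with base $\tau_{tm}(x)$ at all positions $Mx,\dots,Mx+m$. Choose the tokens of $w^{(t)}$ so as to produce the sequence
\[
z_i=w^{(t+1)}_{\lfloor(i+q/4)/q\rfloor}.
\]
For each $t_0$ this can be done for all $t<t_0$ by downward induction. By compactness it can be done for all $t$ at once. The redefined base of $R_i$ is $\tau_{tm+m}(\lfloor(i+q/4)/(qM)\rfloor)$, which is also the base of $z_i$. Thus $w^{(t)}$ is admissible and its children are translates of $w^{(t+1)}$. So $w^{(0)}$ is immortal.
\end{proof}

Theorem~\ref{thm:growth} follows by applying Proposition~\ref{prop:main} to the rules of all tile sets.

\paragraph{A few open problems.} Lemma~\ref{lem:alphabet} uses a letter fixed by all states in order to control the group generated by all sections. This device is not available over two letters.

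\begin{question}
Are torsion and exponential growth of $G_A$ decidable for bounded automata $A$ over a two-letter alphabet?
\end{question}

Our two theorems use different families of rules. A positive answer to the next question would combine them.

\begin{question}
Are the bounded automata generating torsion groups of subexponential growth recursively inseparable from those generating groups with a free subsemigroup of rank two?
\end{question}

\section{Example}

We illustrate the group $G$ of Section~3 with two small rules.

\paragraph{An element of infinite order.} Let $W=0$ and $q=16$. The only sequence is periodic and immortal. Formula \eqref{eq:section} becomes $(ba)^{16}|_{x_0}=ba$, so the orbit of $x_0^k$ under $ba$ has length $16^k$. The elements $c$ and $ba$ generate a lamplighter group.

\paragraph{A torsion group.} Let $W=\{0,y\}$ and $q=32$. Put $\lambda_8(w)=w$ and $\rho_8(w)=w+y$, and let all other maps be zero. A sequence is admissible exactly when $w_{i+16}=w_i+y$ for all $i$. It then has period $32$, so its children are constant and are not admissible. Hence $G$ is a $2$-group of subexponential growth.

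This time \eqref{eq:section} gives $(ba)^{32}|_{x_0}=bya$. Take $y,o$ as the basis of $V$. As in the proof of Lemma~\ref{lem:shape}, the element $bya$ moves $x_0$ around the short cycle
\[
(0,0)\mapsto(1,0)\mapsto(2,0)\mapsto(-1,0)\mapsto(0,0),
\]
and $(bya)^4|_{x_0}=b$. So the orbit of $\xi$ under $ba$, which was infinite for the first rule, now closes after $128$ steps.

\end{document}
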